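\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\frakr}{\mathfrak{r}}
\newcommand{\frakc}{\mathfrak{c}}
\newcommand{\vphi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Eigenvalue asymptotics at the spectral collapse]
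{Eigenvalue asymptotics at the spectral collapse of the two-photon Rabi model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how the eigenvalues of the anisotropic two-photon quantum Rabi model merge into a half-line as the coupling tends to its critical value, for every qubit frequency. The answer depends on one explicit index $\nu$. If $\nu$ is real, the rescaled levels converge to an arithmetic progression. If $\nu$ is imaginary, they have no limit and obey an explicit log-periodic quantization rule. At the quantum critical point we prove the predicted gap exponents $1/2$ and $5/4$, compute the constants, and find the crossover function. The Rabi model is treated as a case of general theorems on Jacobi matrices with linearly growing, periodically modulated entries.
\end{abstract}

\maketitle

\section{Introduction}
Let $(a_n : n \in \NN_0)$ be a positive sequence and $(b_n : n \in \NN_0)$ a real one. For a coupling constant $t \in (0,1]$, the formula
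\[
	(A_t v)_n = t a_{n-1} v_{n-1} + b_n v_n + t a_n v_{n+1}, \qquad a_{-1} = 0,
\]
defines an operator on finitely supported sequences. Its closure in $\ell^2(\NN_0)$ is again denoted by $A_t$, and its orthonormal polynomials by $p_n(x;t)$. We call the parameters \emph{critical} if two conditions hold. First, for some $N \geq 1$,
\begin{equation} \label{eq:1}
	a_n = \alpha_n n + \alpha_n' + \frac{\alpha_n''}{n} + O(n^{-2}), \qquad
	b_n = \beta_n n + \beta_n' + \frac{\beta_n''}{n} + O(n^{-2}),
\end{equation}
where all six coefficient sequences are $N$-periodic and $\alpha_n > 0$. Second, there is a positive $N$-periodic sequence $(\vphi_n)$ with
\begin{equation} \label{eq:2}
	\alpha_n \vphi_{n+1} + \alpha_{n-1} \vphi_{n-1} = \beta_n \vphi_n.
\end{equation}
Then $A_t$ is self-adjoint and bounded below. For $t<1$ its spectrum consists of simple eigenvalues
\[
	x_0(t) < x_1(t) < x_2(t) < \ldots,
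\]
whereas the essential spectrum of $A_1$ is a half-line. Our goal is to describe how the eigenvalues turn into this half-line as $t \uparrow 1$. The question comes from the following model of quantum optics.

\begin{example} \label{ex:1}
Let $\hat a$ be the annihilation operator and let $\sigma_z$, $\sigma_\pm = (\sigma_x \pm i \sigma_y)/2$ be the Pauli matrices. For $\Delta \in \RR$ and $\kappa \in (-1,1)$, the \emph{anisotropic two-photon Rabi Hamiltonian} is
\[
	H = \hat a^* \hat a + \frac{\Delta}{2} \sigma_z
	+ \frac{t(1+\kappa)}{2} \big( \sigma_+ \hat a^2 + \sigma_- \hat a^{*2} \big)
	+ \frac{t(1-\kappa)}{2} \big( \sigma_+ \hat a^{*2} + \sigma_- \hat a^2 \big).
\]
The standard model has $\kappa = 0$ and coupling $g = t/2$. Fix $q \in \{\frac14, \frac34\}$ and $\eps \in \{-1,1\}$, and put $\eps_n = (-1)^n \eps$. The states with $2n + 2q - \frac12$ photons and $\sigma_z = \eps_n$, $n \in \NN_0$, span an invariant subspace. Thus $H + \frac12$ is the direct sum of four operators $A_t$ with
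\begin{equation} \label{eq:3}
	a_n = (1 + \eps_n \kappa) \sqrt{(n+1)(n+2q)}, \qquad b_n = 2(n+q) + \eps_n \frac{\Delta}{2}.
\end{equation}
These parameters are critical, with $N = 2$ and $\vphi \equiv 1$.
\end{example}

In physics the passage $t \uparrow 1$ is called the \emph{spectral collapse}, see \cite{Felicetti, Duan, Braak}. The earlier work falls into three groups.
\begin{enumerate}
\item[I.] \emph{The spectral type at a fixed coupling.} Janas and Naboko \cite{JN} found the transition between discrete and absolutely continuous spectrum for periodically modulated Jacobi matrices. At the transition point the $N$-step transfer matrices may tend to a Jordan block, as they do here. That case was analyzed by \'Swiderski and Trojan \cite{ST1, ST2}. \'Swiderski and Zieli\'nski \cite{SZ} determined the essential spectrum of several Rabi models, including at the critical coupling.
\item[II.] \emph{Bound states at $t=1$.} The eigenvalues that remain below the half-line were studied by Chan \cite{Chan} and by Li, Braak and Chen \cite{LBC}. Their geometric accumulation is discussed in \cite{LBC}.
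\item[III.] \emph{The approach to the collapse.} Li, Wang, Chen and Lin \cite{LWCL} considered the special frequency $\Delta = \kappa$. Using an adiabatic approximation and numerics, they predicted that the gaps within one invariant subspace close like $(1-t)^{1/2}$, and the lowest gap of $H$ like $(1-t)^{5/4}$. They note that the approximation requires $|\Delta - \kappa| \ll (1-t)^{1/4}$.
\end{enumerate}
To our knowledge, the asymptotics of the collapsing levels had not been proved apart from exactly solvable cases such as $\Delta = \kappa = 0$. We obtain them for all $\Delta$ and $\kappa$, and for all critical parameters.

The results are expressed through the quantities
\[
	\frakr = \sum_{n=0}^{N-1} \frac{1}{\alpha_n \vphi_n \vphi_{n+1}}, \qquad
	\frakc = \frac{\frakr}{N} \sum_{n=0}^{N-1} \vphi_n^2, \qquad
	\Omega_t = \frac{1}{\frakc} \bigg( \frac{1-t^2}{2} \, \frakr \sum_{n=0}^{N-1} \beta_n \vphi_n^2 \bigg)^{1/2}.
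\]
Proposition \ref{prop:1} attaches to the parameters a \emph{threshold} $x_* \in \RR$ and an \emph{index} $\nu \in [0,\infty) \cup i(0,\infty)$. For $\nu \neq 0$ the recurrence at $x = x_*$, $t=1$ has two solutions asymptotic to $(-1)^n \vphi_n n^{\pm \nu/2}$. For real $\nu$, we call the threshold \emph{resonant} if $\nu > 0$ and $p_n(x_*;1) \to 0$, and \emph{regular} otherwise.

We write $x_k(1)$ for the eigenvalues of $A_1$ below $x_*$, in increasing order. Each of them is the limit of $x_k(t)$, see Section \ref{sec:2}. The first two theorems concern the levels close to the threshold.

\begin{mainthm} \label{thm:A}
Let $(a_n)$, $(b_n)$ be critical parameters with $\nu \geq 0$. Then the number $M$ of eigenvalues of $A_1$ below $x_*$ is finite, and for each $k \in \NN_0$,
\[
	\lim_{t \uparrow 1} \frac{x_{M+k}(t) - x_*}{\Omega_t} =
	\begin{cases}
		2k+1+\nu & \text{if $x_*$ is regular,} \\
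		2k+1-\nu & \text{if $x_*$ is resonant and $\nu < 1$.}
	\end{cases}
\]
If $x_*$ is resonant and $\nu \geq 1$, the limit equals $0$ for $k=0$, and $2k-1+\nu$ for $k \geq 1$.
\end{mainthm}

Below, $\arg \Gamma = \Im \log \Gamma$ is taken continuous in the upper half-plane.

\begin{mainthm} \label{thm:B}
Let $(a_n)$, $(b_n)$ be critical parameters with $\nu = i\mu$, $\mu>0$. Then $A_1$ has infinitely many eigenvalues below $x_*$, and the limit
\[
	\vartheta = \lim_{k \to \infty} \Big( \frac{\mu}{2} \log \frac{x_* - x_k(1)}{2} + \pi k \Big)
\]
exists. If $k \to \infty$ and $t \uparrow 1$ with $\frac{\mu}{2} \log \Omega_t + \pi k$ bounded above, then
\begin{equation} \label{eq:4}
	\arg \Gamma \bigg( \frac{1+i\mu}{2} - \frac{x_k(t) - x_*}{2\Omega_t} \bigg) + \frac{\mu}{2} \log \Omega_t + \pi k \longrightarrow \vartheta.
\end{equation}
\end{mainthm}

The map $\lambda \mapsto \arg \Gamma(\frac{1+i\mu-\lambda}{2})$ is a decreasing bijection of $\RR$. Hence for imaginary $\nu$ the rescaled spectrum does not converge. It is asymptotically periodic in $\log(1-t)$, with period $4\pi/\mu$.

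The remaining bounded eigenvalues are determined, with an error smaller than their spacing, by the phase of the critical polynomials.

\begin{mainthm} \label{thm:C}
Let $(a_n)$, $(b_n)$ be critical parameters. There are a continuous real function $\eta$ and a positive function $C$ on $(x_*, \infty)$ such that
\[
	p_n(x;1) = (-1)^n \frac{C(x) \vphi_n}{n^{1/4}}
	\Big( \sin \Big( 2\sqrt{\frakc (x-x_*) n/N} + \frac{\pi}{4} - \frac{\pi}{2} \eta(x) \Big) + o(1) \Big),
\]
and such that
\[
	x_k(t) = x_* + \Omega_t \big( 2k + 1 + \eta(x_k(t)) + o(1) \big)
\]
whenever $t \uparrow 1$, the eigenvalue $x_k(t)$ stays bounded, and $(x_k(t) - x_*)/\Omega_t \to \infty$.
\end{mainthm}

For the Rabi model the data entering Theorems \ref{thm:A} and \ref{thm:B} can be computed. We allow any $q>0$, since the proof is the same.

\begin{mainthm} \label{thm:D}
For the parameters \eqref{eq:3} with $q>0$, we have
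\begin{equation} \label{eq:5}
	x_* = 0, \qquad \Omega_t = \sqrt{(1-\kappa^2)(1-t^2)}, \qquad
	\nu^2 = \frac{4(1-2q)^2 - (\Delta - 2\kappa)^2}{4(1-\kappa^2)}.
\end{equation}
The threshold is resonant if and only if $q < \frac12$ and $\Delta = 4q\kappa$. If $\nu$ is imaginary, then
\[
	e^{2i\vartheta} = -\eps (1-\kappa^2)^\nu \, \frac{\frac{\Delta}{2} - \kappa + \kappa \nu}{1 - 2q + \nu} \,
	\frac{\Gamma(1+\nu) \, \Gamma(q + \frac{1-\nu}{2})}{\Gamma(1-\nu) \, \Gamma(q + \frac{1+\nu}{2})}.
\]
\end{mainthm}

For example, in the standard model with $0 < |\Delta| \leq 1$, the collapsing levels of $H$ in each of the four subspaces are
\[
	-\tfrac12 + \sqrt{1-4g^2} \, \Big( 2k + 1 + \tfrac12 \sqrt{1-\Delta^2} + o(1) \Big), \qquad k \in \NN_0.
\]
For $|\Delta|>1$ the rescaled spectrum is asymptotically periodic in $\log(1-4g^2)$, with period $8\pi/\sqrt{\Delta^2-1}$.

In Example \ref{ex:1} the only resonant case is $q = \frac14$, $\Delta = \kappa$. This is the critical point of \cite{LWCL}, and our last theorem describes its neighborhood.

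\begin{mainthm} \label{thm:E}
Consider the parameters \eqref{eq:3}, fix $k \in \NN_0$, and let $t \uparrow 1$.
\begin{enumerate}
\item[(i)] Let $\Delta = \kappa$. If $q = \frac34$, then $x_k(t)/\Omega_t \to 2k + \frac32$. If $q = \frac14$, then
\[
	x_k(t) = \big( 2k + \tfrac12 \big) \Omega_t
	+ \eps \, \frac{\kappa \, (8k^2+4k+1)}{2^{2k+1} (1-\kappa^2)^{1/4}} \binom{2k}{k} (1-t^2)^{5/4}
	+ O\big( (1-t^2)^{3/2} \big).
\]
\item[(ii)] Let $q = \frac14$, and let $\Delta$ vary with $t$ so that $(\Delta - \kappa)/\sqrt{(1-\kappa^2)\Omega_t} \to \zeta \in \RR$. Then $x_k(t)/\Omega_t \to \lambda_k$, where $\lambda_0 < \lambda_1 < \ldots$ are the real roots of
\begin{equation} \label{eq:6}
	\frac{\Gamma(\frac34 - \frac{\lambda}{2})}{\Gamma(\frac14 - \frac{\lambda}{2})} = -\eps \frac{\sqrt{\pi}}{4} \zeta.
\end{equation}
\end{enumerate}
\end{mainthm}

In particular, for $\Delta = \kappa \neq 0$ the lowest gap of $H$ is asymptotic to $|\kappa| (1-\kappa^2)^{-1/4} (1-t^2)^{5/4}$. Both exponents predicted in \cite{LWCL} are therefore correct. The leading term given there, $(2k+\frac12)\sqrt{1-t^2}$, has to be multiplied by $\sqrt{1-\kappa^2}$. This agrees with the spacing of the poles of the $G$-function in \cite{LBC}.

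Let us comment on the proofs. We count the zeros of the sequence $((-1)^n p_n(x;t))$. To follow this sequence we conjugate the transfer matrices by real matrices that degenerate at infinity, which splits the Jordan block. Such conjugations are the main tool of \cite{ST1, ST2}, where the operator is fixed and $x$ stays away from the threshold. Here the estimates must be uniform as $(x,t) \to (x_*,1)$. The limiting equation is Whittaker's equation, so our formulas have known counterparts for differential operators. Theorem \ref{thm:C} is an analogue of Seaton's relation between quantum defects and phase shifts \cite{Seaton}. Rules of the forms \eqref{eq:4} and \eqref{eq:6} describe three \cite{JHP} and two \cite{Busch} trapped atoms with contact interactions.

Section \ref{sec:2} collects facts about zeros of solutions and about the limiting equation. The change of variables is carried out in Section \ref{sec:3}, and the scaling limit is found in Section \ref{sec:4}. Theorems \ref{thm:A} and \ref{thm:B} are proved in Section \ref{sec:5}, and Theorem \ref{thm:C} in Section \ref{sec:6}. Section \ref{sec:7} treats the Rabi model.

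\subsection*{Notation}
The spectral parameter $x$ ranges over a fixed compact interval, and $t$ over a short interval $[t_0,1]$. Implied constants may depend on these intervals and on the Jacobi parameters, but not on $x$, $t$ or the running index. The relation $f \asymp g$ means that $f/g$ lies between two positive constants. The entries of a matrix $X$ are $[X]_{ij}$.

\section{Preliminaries} \label{sec:2}

\subsection{Zeros and eigenvalues}
Self-adjointness of $A_t$ follows from Carleman's criterion. By \eqref{eq:2} and the inequality $2|v_n v_{n+1}| \leq \frac{\vphi_{n+1}}{\vphi_n} |v_n|^2 + \frac{\vphi_n}{\vphi_{n+1}} |v_{n+1}|^2$,
\[
	\langle A_t v, v \rangle \geq \sum_n \big( (1-t) \beta_n n - O(1) \big) |v_n|^2.
\]
Since $\beta_n>0$, the operator $A_t$ is bounded below, and its spectrum is discrete for $t<1$. Moreover, $A_t = tA_1 + (1-t) \operatorname{diag}(b_n)$ on finitely supported sequences, and $(b_n)$ is bounded below. Hence $x_k(t)$ tends to the $k$th min--max value of $A_1$.

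The sequence $u_n = (-1)^n p_n(x;t)$ satisfies $u_0 = 1$ and
\begin{equation} \label{eq:7}
	a_n u_{n+1} + a_{n-1} u_{n-1} = \frac{b_n - x}{t} u_n, \qquad n \geq 0.
\end{equation}
By the \emph{zeros} of a real sequence we mean the zeros of its piecewise linear interpolation. A non-trivial solution of \eqref{eq:7} changes sign at each zero. Let $\calN(x,t)$ be the rank of the spectral projection of $A_t$ onto $(-\infty,x)$. By Sturm's oscillation theorem \cite[Chapter 4]{Teschl}, $\calN(x,t)$ equals the number of zeros of $u$ in $(0,\infty)$.

\subsection{The limiting equation}
For $E \in \RR$ and $\omega \geq 0$, consider
\begin{equation} \label{eq:8}
	Y'' = UY, \qquad U(s) = \omega^2 - \frac{E}{s} + \frac{\nu^2-1}{4s^2}, \qquad s>0.
\end{equation}
An \emph{angle} of a real solution $Y \not\equiv 0$ is a continuous function $\Psi$ with $\cot \Psi = sY'/Y$. It crosses $\pi \mathbb{Z}$ only upwards, at the zeros of $Y$.

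Let $Y_{\pm\nu}(s) = s^{(1\pm\nu)/2}(1 + O(s))$ be the Frobenius solutions. We use $Y_{-\nu}$ only when $\nu \neq 0$ and $\Re \nu < 1$. A solution that is $o(s^{(1+\Re\nu)/2})$ at zero vanishes identically. For $(E,\omega) = (\lambda,1)$,
\[
	Y_\nu(s) = s^{(1+\nu)/2} e^{-s} \, {}_1F_1 \big( \tfrac{1+\nu-\lambda}{2}; 1+\nu; 2s \big),
\]
and by \cite[\S 13.2]{DLMF},
\begin{equation} \label{eq:9}
	\lim_{s \to \infty} e^{-s} (2s)^{\lambda/2} Y_\nu(s) = \frac{2^{-(1+\nu)/2} \, \Gamma(1+\nu)}{\Gamma(\frac{1+\nu-\lambda}{2})}.
\end{equation}
For real $\nu$, by \cite[\S 13.9(i)]{DLMF},
\begin{equation} \label{eq:10}
	\#\{ s>0 : Y_\nu(s) = 0 \} = \#\{ k \in \NN_0 : 2k+1+\nu < \lambda \}.
\end{equation}
These formulas also hold with $\nu$ replaced by $-\nu$.

Let $D = \{ (E,\omega) : \omega>0 \} \cup \{ (E,0) : E<0 \}$. For $(E,\omega) \in D$ the function $U$ is positive near infinity, locally uniformly in the parameters.

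\begin{lemma} \label{lem:1}
Let $\nu = i\mu$, $\mu>0$. Choose $\arg Y_\nu$ continuous, with $\arg Y_\nu(s) - \frac{\mu}{2} \log s \to 0$ as $s \to 0$. For $(E,\omega) \in D$ it increases to a finite limit $\Theta(E,\omega)$. The function $\Theta$ is continuous on $D$, and
\[
	\Theta(E,\omega) = \Theta_0 - \arg \Gamma \Big( \frac{1+i\mu}{2} - \frac{E}{2\omega} \Big) - \frac{\mu}{2} \log \omega, \qquad
	\Theta(E,0) = \Theta_0 - \frac{\mu}{2} \log \frac{|E|}{2},
\]
where $\Theta_0 \equiv \arg \Gamma(1+i\mu) - \frac{\mu}{2} \log 2 \pmod{2\pi}$ is a constant.
\end{lemma}
\begin{proof}
The Wronskian of $Y_\nu$ and $\overline{Y_\nu}$ is constant, so $(\arg Y_\nu)' = \frac{\mu}{2} |Y_\nu|^{-2}$. Near infinity $|Y_\nu|$ is convex. It is unbounded, because the real and imaginary parts of $Y_\nu$ span all solutions. Thus $|Y_\nu|$ grows at least linearly, locally uniformly on $D$, and $\Theta$ exists and is continuous. Rescaling $s$ gives
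\begin{equation} \label{eq:11}
	\Theta(E,\omega) = \Theta(E/h, \omega/h) - \tfrac{\mu}{2} \log h, \qquad h>0.
\end{equation}
The first formula now follows from \eqref{eq:9} and continuity. The second is its limit as $\omega \to 0$, by Stirling's formula.
\end{proof}

\section{The change of variables} \label{sec:3}
In this section we show that the recurrence \eqref{eq:7}, sampled once per period, is a discretization of \eqref{eq:8}. We set
\[
	y_j = \sqrt{j} \, u_{jN}, \qquad d_j = y_j - y_{j-1}.
\]

\begin{proposition} \label{prop:1}
For critical parameters there are $x_* \in \RR$ and $\nu \in [0,\infty) \cup i(0,\infty)$ with the following property. Put $E = \frakc (x-x_*)$ and $\omega = \frakc \, \Omega_t$. Then there is $j_0$ such that for $j \geq j_0$,
\begin{equation} \label{eq:12}
	d_{j+1} = Q_j d_j + V_j y_j,
\end{equation}
where $Q_j = 1 + O(j^{-2})$ is positive and
\begin{equation} \label{eq:13}
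	V_j = U(j) + O\Big( \Big( \omega^2 + \frac{|E|}{j} \Big) \Big( \omega^2 + \frac1j \Big) + \frac{1}{j^3} \Big).
\end{equation}
Moreover, $Q_j$ and $V_j$ differ from their values at $(x,t) = (x_*,1)$ by $O(\omega^2 + |E|/j)$.
\end{proposition}
\begin{proof}
Let $X_j$ be the transfer matrix of \eqref{eq:7} that takes $(u_{n-1}, u_n)$ from $n = jN$ to $n = (j+1)N$. By \eqref{eq:1},
\[
	X_j = F(1/j, x/j, t) + O(j^{-3}), \qquad \det X_j = \frac{a_{jN-1}}{a_{(j+1)N-1}} = 1 - \frac1j + O(j^{-2}),
\]
with $F$ smooth near $(0,0,1)$. The matrix $F(0,z,t)$ is the monodromy matrix of
\[
	\alpha_n v_{n+1} + \alpha_{n-1} v_{n-1} = (\beta_n + f_n) v_n, \qquad f_n = \frac{\beta_n - z/N}{t} - \beta_n.
\]
In the variables $w_n = v_n/\vphi_n$ and $\alpha_{n-1} \vphi_{n-1} \vphi_n (w_n - w_{n-1})$, one step of this equation is
\[
	\begin{pmatrix} 1 & (\alpha_n \vphi_n \vphi_{n+1})^{-1} \\ 0 & 1 \end{pmatrix}
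	\begin{pmatrix} 1 & 0 \\ f_n \vphi_n^2 & 1 \end{pmatrix}.
\]
To first order in $f$, the trace over a period is $2 + \frakr \sum_{n=0}^{N-1} f_n \vphi_n^2$. Therefore
\begin{equation} \label{eq:14}
	\tr F(0,z,t) = 2 + \omega^2 - \frakc z + O(\omega^4 + z^2).
\end{equation}
If $f = 0$, then $w$ is constant or strictly monotone. So $v_0 = 0 \neq v_{-1}$ implies $v_N \neq 0$, which means that $[F(0,0,1)]_{21} \neq 0$. Consequently $\rho_j = [X_j]_{21}/[X_{j-1}]_{21} = 1 + O(j^{-2})$. Eliminating $u_{jN-1}$, we get
\[
	u_{(j+1)N} = \big( [X_j]_{22} + \rho_j [X_{j-1}]_{11} \big) u_{jN} - \rho_j (\det X_{j-1}) u_{(j-1)N}.
\]
This is \eqref{eq:12} with
\[
	Q_j = \sqrt{\tfrac{j+1}{j-1}} \, \rho_j \det X_{j-1} = 1 + O(j^{-2}), \qquad
	V_j = \sqrt{\tfrac{j+1}{j}} \big( [X_j]_{22} + \rho_j [X_{j-1}]_{11} \big) - Q_j - 1.
\]
Thus $V_j = G(1/j, x/j, t) + O(j^{-3})$, where $G$ is smooth and $G(0,z,t) = \tr F(0,z,t) - 2$. We define $x_* = \frakc^{-1} \partial_1 G(0,0,1)$. By \eqref{eq:14}, the function $r \mapsto G(r, x_* r, 1)$ and its derivative vanish at zero, and we define $\nu$ by
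\[
	G(r, x_* r, 1) = \tfrac14 (\nu^2-1) r^2 + O(r^3).
\]
Now \eqref{eq:13} follows from \eqref{eq:14} and Taylor's formula. The last assertion holds because it holds for $X_j$.
\end{proof}

From now on $E$ and $\omega$ are as in Proposition \ref{prop:1}. We increase $j_0$ and $t_0$ when necessary.

\begin{lemma} \label{lem:2}
For $j \geq j_0$, the number of zeros of $u$ in $((j-1)N, jN]$ equals the number of zeros of $y$ in $(j-1,j]$. Furthermore, for $(j-1)N \leq n \leq jN$,
\begin{equation} \label{eq:15}
	u_n = \frac{\vphi_n}{\vphi_0 \sqrt{j}} \Big( y_j + O\big( (j^{-1} + \omega^2) |y_j| + |d_j| \big) \Big).
\end{equation}
\end{lemma}
\begin{proof}
On $[(j-1)N, jN]$ the recurrence has a solution $v_n = \vphi_n (1 + O(j^{-1} + \omega^2)) > 0$. Since the Wronskian of $u$ and $v$ is constant, $u/v$ is constant or strictly monotone there. Both assertions follow.
\end{proof}

We shall often use the following consequence of \eqref{eq:12}:
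\begin{equation} \label{eq:16}
	\parbox{0.8\textwidth}{if $V_i>0$ for all $i \geq j$, and $y_j d_j \geq 0$, $d_j \neq 0$, then $|y_i|$ increases for $i \geq j$, and $y$ has no zeros beyond $j$.}
\end{equation}

Next, we introduce the vector
\[
	Z_j = \begin{pmatrix} y_j \\ j d_j \end{pmatrix} = |Z_j| \begin{pmatrix} \sin \psi_j \\ \cos \psi_j \end{pmatrix} \neq 0,
\]
where $\psi_j \in \RR$ is chosen so that $\lfloor \psi_j/\pi \rfloor$ is the number of zeros of $u$ in $(0,jN]$. The angle $\psi_j$ is continuous in $(x,t)$. If the oriented angle between $Z_j$ and $Z_{j+1}$ is acute, then it equals $\psi_{j+1} - \psi_j$. Indeed, by Lemma \ref{lem:2} this difference lies in $(-\pi, 2\pi)$, and it cannot exceed $3\pi/2$, because $y_{j+1} d_{j+1} \geq 0$ when $y$ has a zero in $(j,j+1]$. The same is true if the weight $j$ in the definition of $Z_j$ is replaced by any positive sequence.

By \eqref{eq:12},
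\[
	Z_{j+1} = T_j Z_j, \qquad
	T_j = \begin{pmatrix} 1 + V_j & Q_j/j \\ (j+1) V_j & (1 + 1/j) Q_j \end{pmatrix}.
\]
A superscript $0$ marks the value of a quantity at $(x,t) = (x_*,1)$. If $|E| + \omega = O(h)$ and $j = O(1/h)$, then Proposition \ref{prop:1} gives
\begin{equation} \label{eq:17}
	T_j = \Id + \frac1j \begin{pmatrix} 0 & 1 \\ j^2 U(j) & 1 \end{pmatrix} + O(j^{-2}),
	\qquad T_j - T_j^0 = O(h).
\end{equation}
In particular, $T_j^0 = (1+1/j)^{\calR} + O(j^{-2})$, where
\[
	\calR = \begin{pmatrix} 0 & 1 \\ \frac{\nu^2-1}{4} & 1 \end{pmatrix}
\]
has the eigenvalues $s_\pm = (1\pm\nu)/2$ with eigenvectors $(1, s_\pm)$. Non-zero solutions of $\tilde Z_{j+1} = T_j^0 \tilde Z_j$ will be called \emph{critical solutions}. Put $\Phi(j,i) = T_{j-1}^0 \cdots T_i^0$. Let $\nu_1 = \Re \nu$ if $\nu \neq 0$, and $\nu_1 = \frac12$ if $\nu = 0$.

\begin{lemma} \label{lem:3}
For $j \geq i \geq j_0$,
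\[
	\|\Phi(j,i)\| = O\big( (j/i)^{(1+\nu_1)/2} \big), \qquad \|\Phi(j,i)^{-1}\| = O\big( (j/i)^{(\nu_1-1)/2} \big).
\]
If $\nu \neq 0$, there are critical solutions $Z_j^\pm = j^{s_\pm} ((1,s_\pm) + o(1))$. If $\nu = 0$, the line spanned by any critical solution tends to the line spanned by $(1,\frac12)$.
\end{lemma}
\begin{proof}
For the bounds, multiply the norms of the factors in a basis in which $\calR$ is diagonal or, if $\nu=0$, in which its nilpotent part has norm $\frac14$.

Let $\nu \neq 0$. We use the discrete Levinson theorem \cite{BL}: under the dichotomy condition, a summable perturbation of a diagonal system with entries tending to $1$ has solutions asymptotic to the unperturbed ones. The condition holds here, since the ratio of the moduli of the diagonal entries is $(1+1/j)^{\Re \nu}$.

If $\nu = 0$, then $j^{-\calR} \tilde Z_j$ solves a system with matrices $\Id + O(j^{-2} \log^2 j)$. Hence $\tilde Z_j = j^{\calR}(c + O(j^{-1} \log^2 j))$ for some vector $c \neq 0$, which gives the claim.
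\end{proof}

Let us record what this says about $u^0$. If $\nu \geq 0$, then $u^0$ has a finite number $M = \calN(x_*,1)$ of zeros, and
\begin{equation} \label{eq:18}
	\psi_j^0 \to \pi M + \operatorname{arccot} s_\pm, \qquad \operatorname{arccot} \in (0,\pi).
\end{equation}
By \eqref{eq:15}, the upper sign occurs in the regular case and the lower sign in the resonant case. If $\nu = i\mu$, there are $c>0$ and $\vartheta_0 \in \RR$ such that
\begin{equation} \label{eq:19}
	y_j^0 = c \sqrt{j} \big( \sin( \tfrac{\mu}{2} \log j + \vartheta_0) + o(1) \big), \qquad \psi_j^0 - \Psi^0(j) \to 0.
\end{equation}
Here $\Psi^0$ is the angle of $\sqrt{s} \sin(\frac{\mu}{2} \log s + \vartheta_0)$ with $\lfloor \Psi^0(s)/\pi \rfloor = \lfloor (\frac{\mu}{2} \log s + \vartheta_0)/\pi \rfloor$.

In examples, $x_*$ and $\nu$ can be read off from an approximate solution.

\begin{lemma} \label{lem:4}
Let $\tilde u_n = n^p (\vphi_n + \vphi_n'/n + \vphi_n''/n^2 + O(n^{-3}))$, where $p \in \CC$ and the coefficients are $N$-periodic. If $\tilde u$ satisfies \eqref{eq:7} with $t=1$ up to an error $O(n^{\Re p - 2})$, then $x = x_*$ and $\nu^2 = 4p^2$.
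\end{lemma}
\begin{proof}
Since $a_n \asymp n$, the sequence $\tilde y_j = \sqrt{j} \, \tilde u_{jN}$ satisfies \eqref{eq:12} up to $O(j^{-3} |\tilde y_j|)$. Its second difference is $((p^2 - \frac14) j^{-2} + O(j^{-3})) \tilde y_j$. Hence $V_j = (p^2-\frac14) j^{-2} + O(j^{-3})$, and it remains to compare with \eqref{eq:13}.
\end{proof}

\section{The scaling limit} \label{sec:4}
In this section $(x,t)$ and $h>0$ run through a sequence along which
\[
	h \to 0, \qquad E/h \to \hat E, \qquad \omega/h \to \hat\omega.
\]
The symbols $Y_{\pm\nu}$ refer to \eqref{eq:8} with the parameters $(\hat E, \hat\omega)$. We first compare $Z$ with a critical solution.

\begin{lemma} \label{lem:5}
Let $j_1 \geq j_0$, and let $\tilde Z$ be a critical solution with $|Z_{j_1} - \tilde Z_{j_1}| = O(h) |\tilde Z_{j_1}|$. Let $(S_j)$ be a non-decreasing sequence such that
\[
	\sum_{i=j_1}^j (j/i)^{(1+\nu_1)/2} |\tilde Z_i| \leq S_j |\tilde Z_j|, \qquad j \geq j_1.
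\]
There is $c_0>0$ such that $|Z_j - \tilde Z_j| = O(hS_j) |\tilde Z_j|$ whenever $j_1 \leq j \leq 1/h$ and $hS_j \leq c_0$.
\end{lemma}
\begin{proof}
We have
\[
	Z_j - \tilde Z_j = \Phi(j,j_1) (Z_{j_1} - \tilde Z_{j_1}) + \sum_{i=j_1}^{j-1} \Phi(j,i+1) (T_i - T_i^0) Z_i.
\]
If $|Z_i| \leq 2|\tilde Z_i|$ for $i<j$, then the right-hand side is $O(hS_j)|\tilde Z_j|$, by \eqref{eq:17} and Lemma \ref{lem:3}. For small $c_0$ this gives $|Z_j| \leq 2 |\tilde Z_j|$, so the lemma follows by induction.
\end{proof}

\begin{theorem} \label{thm:1}
Define integers $l$ and a solution $Y$ as follows.
\begin{enumerate}
\item[(a)] If $x_*$ is regular, let $l = M$ and $Y = Y_\nu$.
\item[(b)] If $x_*$ is resonant and $\nu<1$, let $l = M$ and $Y = Y_{-\nu}$.
\item[(c)] If $x_*$ is resonant and $\nu \geq 1$, assume that $\hat E \neq 0$. Let $Y = Y_\nu$, and let $l = M$ for $\hat E<0$ and $l = M+1$ for $\hat E>0$.
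\item[(d)] If $\nu = i\mu$, assume that $\vartheta_0 - \frac{\mu}{2} \log h - \pi l \to \hat\vartheta$ for some integers $l$ varying along the sequence. Let $Y = |Y_\nu| \sin(\hat\vartheta + \arg Y_\nu)$.
\end{enumerate}
Let $\Psi$ be the angle of $Y$ with $\Psi(0+) \in (0,\pi)$ in the cases {\rm(a)--(c)}, and with $\lfloor \Psi/\pi \rfloor = \lfloor (\hat\vartheta + \arg Y_\nu)/\pi \rfloor$ in the case {\rm(d)}. Then
\begin{equation} \label{eq:20}
	\psi_{\lfloor s/h \rfloor} - \pi l \longrightarrow \Psi(s)
\end{equation}
locally uniformly in $s>0$. If, in addition, $(\hat E, \hat\omega) \in D$ and $Y$ is unbounded at infinity, then eventually
\begin{equation} \label{eq:21}
	\calN(x,t) = l + \lim_{s \to \infty} \lfloor \Psi(s)/\pi \rfloor.
\end{equation}
\end{theorem}
\begin{proof}
We start with the cases (a), (b) and (d). Apply Lemma \ref{lem:5} with $j_1 = j_0$ and $\tilde Z = Z^0$. We may take $S_j = O(j)$. For $\nu_1<1$ this follows from Lemma \ref{lem:3}, since $\sum_{i \leq j} (j/i)^{\nu_1} = O(j)$. In the remaining case $|Z_j^0| \asymp j^{s_+}$. Thus, for a small constant $c$,
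\begin{equation} \label{eq:22}
	|Z_j - Z_j^0| = O(hj) |Z_j^0|, \qquad \psi_j - \psi_j^0 = O(hj), \qquad j_0 \leq j \leq c/h.
\end{equation}
By \eqref{eq:17}, when $s = hj$ lies in a compact subset of $(0,\infty)$, the recurrence for $Z_j$ is a consistent Euler scheme for the vector $(Y, sY')$ of the limiting equation. Divide $Z_j$ and $Z_j^0$ by $|Z^0_{\lfloor 1/h \rfloor}|$. Every subsequence has a further subsequence along which they converge locally uniformly to $(\hat Y, s\hat Y')$ and $(\hat Y_0, s \hat Y_0')$. Here $\hat Y$ and $\hat Y_0 \not\equiv 0$ solve \eqref{eq:8} with the parameters $(\hat E, \hat\omega)$ and $(0,0)$, respectively.

By \eqref{eq:18} and \eqref{eq:19}, the function $\hat Y_0$ is a multiple of $s^{s_+}$ in the case (a), of $s^{s_-}$ in the case (b), and of $\Im(e^{i\hat\vartheta} s^{s_+})$ in the case (d). Write it as $B_+ s^{s_+} + B_- s^{s_-}$, with $B_- = 0$ in the case (a). By \eqref{eq:22}, the solution $\hat Y - B_+ Y_\nu - B_- Y_{-\nu}$ is
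\[
	O\big( |B_+| s^{1 + \Re s_+} + |B_-| s^{1 + \Re s_-} \big) = o(s^{\Re s_+}), \qquad s \to 0,
\]
because $B_- \neq 0$ only if $\Re \nu < 1$. Hence it vanishes, and $\hat Y$ is a multiple of $Y$. This proves \eqref{eq:20} modulo $\pi$. The second estimate in \eqref{eq:22} fixes the multiple of $\pi$.

In the case (c) we have $|Z_j^0| \asymp j^{s_-}$, so we may take $S_j \asymp j^\nu \sum_{i \leq j} i^{-\nu}$. Fix a small $c_1>0$, and let $j_1$ be the largest index with $hS_{j_1} \leq c_1$. Since $S_j/j \to \infty$, we have $j_1 \to \infty$ and $hj_1 \to 0$. Lemma \ref{lem:5} and \eqref{eq:15} show that eventually $\lfloor \psi_{j_1}/\pi \rfloor = M$ and
\[
	u_n = u_n^0 + O(c_1) (n+1)^{-\nu/2}, \qquad n \leq j_1 N.
\]
For $(j_1-1)N \leq n < j_1 N$, Green's identity gives
\[
	a_n (u_{n+1} u_n^0 - u_n u_{n+1}^0) = \sum_{i=0}^n \big( x_* - x + o(h) \big) u_i u_i^0.
\]
The right-hand side has the sign of $-\hat E$, and its size is comparable to $h \sum_{i \leq j_1} i^{-\nu}$. Divide by $a_n u_n^0 u_{n+1}^0 \asymp j_1^{1-\nu}$ and sum over $n$. Since
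\[
	\cot \psi_j - \cot \psi_j^0 = j \, \frac{y_{j-1}^0}{y_j} \Big( \frac{y_j}{y_j^0} - \frac{y_{j-1}}{y_{j-1}^0} \Big),
\]
we find that $\cot \psi_{j_1} - s_-$ has the sign of $-\hat E$ and size comparable to $c_1$. Therefore the critical solution with $\tilde Z_{j_1} = Z_{j_1}$ is a multiple of
\[
	j_1^{-s_-} Z^- + B j_1^{-s_+} Z^+, \qquad |B| \asymp c_1, \quad B \hat E < 0.
\]
Its norm is comparable to $|Z_{j_1}| (j/j_1)^{s_+}$. As $j/j_1 \to \infty$, its angle, continued from $\psi_{j_1}$, tends to $\pi l + \operatorname{arccot} s_+$. Now the argument of the case (a) applies, starting from $j_1$ and with $\tilde Z$ in place of $Z^0$.

It remains to prove \eqref{eq:21}. By \eqref{eq:13}, if $L$ is large, then eventually $V_j>0$ for all $j \geq \lfloor L/h \rfloor$. As $Y$ is unbounded, we can also choose $L$ with $Y(L) Y'(L)>0$. Then $Y$ has no zeros beyond $L$. By \eqref{eq:20} and \eqref{eq:16}, $y$ has no zeros beyond $\lfloor L/h \rfloor$. Hence $\calN(x,t) = l + \lfloor \Psi(L)/\pi \rfloor$.
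\end{proof}

\section{Eigenvalues near the threshold} \label{sec:5}
We now read off the first two main results from Theorem \ref{thm:1}.

\begin{proof}[Proof of Theorem \ref{thm:A}]
Take $x = x_* + \lambda \Omega_t$ and $h = \omega$, so that $(\hat E, \hat\omega) = (\lambda, 1)$. If $\lambda$ is not one of the claimed limits, then $Y$ is unbounded by \eqref{eq:9}. By \eqref{eq:21} and \eqref{eq:10}, for $t$ close to $1$ the number $\calN(x,t) - M$ equals the number of claimed limits below $\lambda$. This is equivalent to the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Every sequence as in Section \ref{sec:4} has a subsequence satisfying the assumption in (d). Let $(\hat E, \hat\omega) \in D$. If $\hat\vartheta + \Theta(\hat E, \hat\omega) \notin \pi\mathbb{Z}$, then $Y$ is unbounded, and by \eqref{eq:21} and \eqref{eq:11}, eventually
\begin{equation} \label{eq:23}
	\calN(x,t) = \Big\lfloor \frac{\vartheta_0 + \Theta(E,\omega)}{\pi} \Big\rfloor.
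\end{equation}
By Lemma \ref{lem:1}, the excluded values of $\hat E$ form a discrete set. Since $\calN$ is monotone in $x$, the formula \eqref{eq:23} holds for them with an error of at most one.

Taking $t=1$ and $h = -E$, we see that the spectrum of $A_1$ below $x_*$ is an infinite sequence of eigenvalues tending to $x_*$. Now let $k$ and $t$ be as in \eqref{eq:4}. Taking $E = \lambda \omega$ with a large $\lambda$, we see that $x_k(t) \leq x_* + \lambda \Omega_t$. Also $x_k(t) \geq x_{k'}(t) \to x_{k'}(1)$ for every fixed $k'$. Hence $x_k(t) \to x_*$.

Let $x = x_k(t)$, where either $k$ and $t$ are as in \eqref{eq:4}, or $t=1$ and $k \to \infty$. Put $h = |E| + \omega$. Passing to a subsequence, we may assume that (d) holds and that $(E/h, \omega/h)$ converges to a point of $D$. We apply \eqref{eq:23} with $E \pm ch$ in place of $E$, for small $c>0$. It gives
\[
	\vartheta_0 + \Theta(E - ch, \omega) < \pi(k+1) \leq \vartheta_0 + \Theta(E + ch, \omega).
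\]
By \eqref{eq:11} and the continuity of $\Theta$, it follows that $\vartheta_0 + \Theta(E,\omega) - \pi(k+1) \to 0$. In view of Lemma \ref{lem:1}, this proves both limits, with $\vartheta = \vartheta_0 + \Theta_0 - \pi - \frac{\mu}{2} \log \frakc$.
\end{proof}

For later use we note that the last formula gives
\begin{equation} \label{eq:24}
	e^{2i\vartheta} = e^{2i\vartheta_0} (2\frakc)^{-\nu} \, \frac{\Gamma(1+\nu)}{\Gamma(1-\nu)}.
\end{equation}

\section{Eigenvalues above the threshold} \label{sec:6}
In this section $E>0$, and $\omega/E$ is small or zero. We set
\[
	\xi(s) = \sqrt{E/s - \omega^2}, \qquad \Xi(s) = \int_0^s \xi, \qquad s_* = E/\omega^2, \qquad \ell = (E/\omega^4)^{1/3}.
\]
For a large constant $L$, let $I = [L/E, s_* - L\ell]$. If $\omega = 0$, let $s_* = \infty$ and $I = [L/E, \infty)$. For $j \in I$ we define $\chi_j \in \RR$ by
\[
	d_j + i \xi(j) y_j = |d_j + i \xi(j) y_j| \, e^{i\chi_j}, \qquad \lfloor \chi_j/\pi \rfloor = \lfloor \psi_j/\pi \rfloor.
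\]

\begin{lemma} \label{lem:6}
On $I$, each of the sequences $\chi_j - \Xi(j)$ and $\log \big( \xi(j)^{-1/2} |d_j + i\xi(j) y_j| \big)$ is constant up to $O(L^{-1/2})$.
\end{lemma}
\begin{proof}
Let $\varrho(s) = \min(s, s_*-s)$. The $m$th derivative of $\xi$ is $O(\xi \varrho^{-m})$. Moreover, $\xi \asymp \sqrt{E/s}$ for $s \leq s_*/2$, and $\xi \asymp \ell^{-3/2} \varrho^{1/2}$ for $s \geq s_*/2$. Hence on $I$,
\begin{equation} \label{eq:25}
	\xi + \frac{1}{\xi \varrho} = O(L^{-1/2}), \qquad \sum_{j \in I} \frac{1}{\xi(j) \varrho(j)^2} = O(L^{-1/2}).
\end{equation}
The function $W = \xi^{-1/2} e^{i\Xi}$ satisfies $W'' = (-\xi^2 + O(\varrho^{-2})) W$ and $W^{(4)} = O(\xi^4) W$. On $I$ we have $\omega^2 \leq E/j$, so $\xi^4 = O(j^{-2})$ and, by \eqref{eq:13}, $V_j = -\xi(j)^2 + O(j^{-2})$. Thus the sequence $W(j)$ satisfies \eqref{eq:12} up to an error $O(\xi^{-1/2} \varrho^{-2})$. Put
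\[
	\calC_j = d_j W(j) - y_j \big( W(j) - W(j-1) \big).
\]
Since $y_j$ and $d_j$ are real, \eqref{eq:25} gives
\[
	\calC_j = \xi(j)^{-1/2} e^{i\Xi(j)} \big( d_j - i\xi(j) y_j \big) \big( 1 + O(L^{-1/2}) \big).
\]
In particular, $y_j = O(\xi^{-1/2} |\calC_j|)$, and therefore
\[
	\calC_{j+1} = Q_j \calC_j + O(\xi^{-1/2} \varrho^{-2} |y_j|) = \calC_j \big( 1 + O(\xi^{-1} \varrho^{-2}) \big).
\]
By \eqref{eq:25}, $\calC_j$ is constant on $I$ up to a factor $1 + O(L^{-1/2})$. This proves the lemma, with $\chi_j$ taken modulo $2\pi$. Consecutive numbers $d_j + i\xi(j) y_j$ make a small angle. By the remark following the definition of $\psi_j$, the increments of $\chi_j$ are small, so no multiple of $2\pi$ can appear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
First let $t=1$. Lemma \ref{lem:6} with $L \to \infty$ shows that $\chi_j - 2\sqrt{Ej}$ converges locally uniformly in $x>x_*$. We denote the limit by $\frac{\pi}{4} - \frac{\pi}{2} \eta(x)$, so that $\eta$ is continuous. The second sequence in the lemma converges too, and \eqref{eq:15} yields the formula for $p_n(x;1)$.

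Now let $x = x_k(t)$ run through a sequence as in the theorem, and fix a large $L$. We may pass to subsequences freely. For $j = \lceil L/E \rceil$, we claim that $\psi_j(x,t) - \psi_j(x,1) \to 0$. If $E$ stays away from zero, this follows by continuity. If $E \to 0$, it follows from \eqref{eq:20} with $h = E$, since $(\hat E, \hat\omega) = (1,0)$ for both $(x,t)$ and $(x,1)$. As $\omega/E \to 0$, we also get $\chi_j(x,t) - \chi_j(x,1) \to 0$ and $\Xi(j) - 2\sqrt{Ej} \to 0$. Furthermore,
\[
	\Xi(s_*) = \frac{\pi E}{2\omega}, \qquad \Xi(s_*) - \Xi(s_* - L\ell) \to \frac23 L^{3/2}.
\]
Applying Lemma \ref{lem:6} to both $(x,1)$ and $(x,t)$, we obtain
\begin{equation} \label{eq:26}
	\chi_{\lfloor s_* - L\ell \rfloor} = \frac{\pi E}{2\omega} - \frac23 L^{3/2} + \frac{\pi}{4} - \frac{\pi}{2} \eta(x) + O(L^{-1/2}) + o(1).
\end{equation}

We next compute the same angle from the other side. We have $\ell \to \infty$ and $\ell/s_* \to 0$. By \eqref{eq:13}, $V_j = \omega^2 (1 - s_*/j) + O(s_*^{-2})$ for $j \geq s_*/2$. Thus $V_j>0$ for $j \geq s_* + \ell$, and $\ell^2 V_j \to r$ locally uniformly when $j = \lfloor s_* + r\ell \rfloor$. After normalization, $(y_j, \ell d_j)$ therefore converges to $(Y(r), Y'(r))$, where $Y'' = rY$ and $Y \not\equiv 0$.

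Since $x$ is an eigenvalue, $\sum_j y_j^2/j < \infty$. By \eqref{eq:16}, beyond $s_* + \ell$ the sequence $y$ has no zeros and $|y_j|$ does not increase. Hence $Y$ is a multiple of the Airy function $\operatorname{Ai}$. The sequence $u$ has exactly $k$ zeros, and the last one corresponds to the largest zero of $\operatorname{Ai}$. The asymptotics of $\operatorname{Ai}$, $\operatorname{Ai}'$ and their zeros \cite[\S\S 9.7, 9.9]{DLMF} give
\[
	\chi_{\lfloor s_* - L\ell \rfloor} = \pi(k+1) - \frac23 L^{3/2} - \frac{\pi}{4} + O(L^{-3/2}) + o(1).
\]
Comparing with \eqref{eq:26} and letting $L \to \infty$, we conclude that $E/\omega = 2k+1+\eta(x)+o(1)$.
\end{proof}

\section{The two-photon Rabi model} \label{sec:7}
We now specialize to the parameters \eqref{eq:3}. Here $\frakr = \frakc = 2/(1-\kappa^2)$ and $\beta_n = 2$, which gives the formula for $\Omega_t$. Put
\[
	\gamma_n = \frac{(2q)_n}{n!} \sim \frac{n^{2q-1}}{\Gamma(2q)}, \qquad u_n = \sqrt{\gamma_n} \, w_n, \qquad m = n+q.
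\]
This substitution turns $A_t$ into the operator on $\ell^2(\NN_0, \gamma)$ given by
\begin{equation} \label{eq:27}
	2m - t\calS_+ + \eps_n \big( \tfrac{\Delta}{2} - t\kappa \calS_- \big), \qquad
	(\calS_\pm w)_n = (m+q) w_{n+1} \pm (m-q) w_{n-1}.
\end{equation}
After subtracting $x$, this operator maps $f(m) + \eps_n g(m)$ to $r_0 + \eps_n r_1$, where
\begin{equation} \label{eq:28}
	\begin{aligned}
	r_0 &= (2m - t\calS_+ - x) f + \big( \tfrac{\Delta}{2} + t\kappa \calS_- \big) g, \\
	r_1 &= (2m + t\calS_+ - x) g + \big( \tfrac{\Delta}{2} - t\kappa \calS_- \big) f.
	\end{aligned}
\end{equation}
For smooth $f$, Taylor's formula gives
\begin{equation} \label{eq:29}
	\begin{aligned}
	\calS_+ f &= 2mf + mf'' + 2qf' + O\big( m|f^{(4)}| + |f'''| \big), \\
	\calS_- f &= 2mf' + 2qf + \tfrac13 m f''' + qf'' + O\big( m|f^{(5)}| + |f^{(4)}| \big),
	\end{aligned}
\end{equation}
where the derivatives in the errors are maximized over $[m-1,m+1]$.

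\subsection{The index and the threshold solution}
\begin{proof}[Proof of Theorem \ref{thm:D}]
Let $t=1$ and $x=0$. For $f = m^{p-q+1/2}$ and $g = cf/m$, we get from \eqref{eq:28} and \eqref{eq:29}
\begin{align*}
	r_0 &= \Big( (q-\tfrac12)^2 - p^2 + c \big( 2\kappa p - \kappa + \tfrac{\Delta}{2} \big) \Big) \frac{f}{m} + O(|f|/m^3), \\
	r_1 &= \big( 4c + \tfrac{\Delta}{2} - \kappa - 2\kappa p \big) f + O(|f|/m^2).
\end{align*}
Both main terms vanish if $4c = 2\kappa p + \kappa - \frac{\Delta}{2}$ and $(1-\kappa^2) p^2 = (q-\frac12)^2 - \frac{1}{16} (\Delta - 2\kappa)^2$. Since $\sqrt{\gamma_n}$ has a full expansion in powers of $n$, Lemma \ref{lem:4} proves \eqref{eq:5}.

Next we find $u^0$ explicitly, assuming that $\nu \neq 0$. Consider the generating function $w(z) = \sum_n \gamma_n w_n z^n$. The operators in \eqref{eq:27} act on it by
\[
	2m - \calS_+ = -(1-z)^2 \partial_z + 2q(1-z), \qquad \calS_- = (1-z^2) \partial_z - 2qz,
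\]
and multiplication by $\eps_n$ becomes $w(z) \mapsto \eps w(-z)$. For $e_p(z) = (1+z)^{p-q} (1-z)^{-p-q}$, we have
\[
	(2m - \calS_+) e_p = -2(p-q) e_{p-1}, \qquad \calS_- e_p = 2p e_p, \qquad e_p(-z) = e_{-p}(z).
\]
Since $s_\pm - 1 = -s_\mp$, the function $w = c_+ e_{s_+} + c_- e_{s_-}$ is annihilated by \eqref{eq:27} if and only if
\begin{equation} \label{eq:30}
	(1 - 2q \pm \nu) \, c_\pm = \eps \big( \tfrac{\Delta}{2} - \kappa \pm \kappa\nu \big) c_\mp
\end{equation}
for both signs. By \eqref{eq:5}, this system has a non-zero solution. The corresponding function $w$ is non-zero and analytic in the unit disc. Hence, after normalization, its Taylor coefficients are $\sqrt{\gamma_n} \, u_n^0$. By singularity analysis \cite[Chapter VI]{FS}, the $n$th coefficient of $e_p$ is
\begin{equation} \label{eq:31}
	\frac{2^{p-q} \, n^{p+q-1}}{\Gamma(p+q)} \big( 1 + o(1) \big),
\end{equation}
locally uniformly in $\Re p>0$.

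Let $\nu>0$. If $c_+ \neq 0$, then $|w(z)| \asymp (1-z)^{-q-s_+}$ as $z \uparrow 1$. This is impossible for bounded $u^0$, so the threshold is regular. If $c_+ = 0$, then \eqref{eq:30} forces $\nu = 1-2q$ and $\Delta = 4q\kappa$. Conversely, if $\Delta = 4q\kappa$, then $\nu = |1-2q|$ and $u_n^0 = \sqrt{\gamma_n}$, which tends to zero exactly when $q<\frac12$.

If $\nu = i\mu$, then $c_- = \overline{c_+}$. By \eqref{eq:31} with $n = 2j$, the sequence $y_j^0/\sqrt{j}$ is, up to $o(1)$, a positive multiple of $\Re \big( c_+ (4j)^{\nu/2}/\Gamma(q+s_+) \big)$. Therefore
\[
	e^{2i\vartheta_0} = -4^\nu \, \frac{c_+}{c_-} \, \frac{\Gamma(q+s_-)}{\Gamma(q+s_+)}.
\]
Together with \eqref{eq:24} and \eqref{eq:30}, this gives the formula for $e^{2i\vartheta}$.
\end{proof}

\subsection{The critical point}
\begin{proof}[Proof of Theorem \ref{thm:E}\,{\rm(i)}]
For $\Delta = \kappa$ we have $\nu = \frac12$. Let $q = \frac34$. At $(x,t) = (0,1)$, the sequence $v_n = \gamma_n^{-1/2}$ satisfies \eqref{eq:7} for $n \geq 1$, and $a_0 v_1 < b_0 v_0$. Hence $u_n^0/v_n$ increases, and $M = 0$. The threshold is regular, so Theorem \ref{thm:A} gives the claim.

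Let $q = \frac14$. Then $u_n^0 = \sqrt{\gamma_n} > 0$, so $M=0$, and Theorem \ref{thm:A} gives $x_k(t)/\Omega_t \to \lambda = 2k+\frac12$. To refine this we construct an approximate eigenvector. Put $\tau = \Omega_t/(1-\kappa^2)$, so that $1-t = \frac12 (1-\kappa^2) \tau^2 + O(\tau^4)$. The Laguerre function $F(s) = e^{-s} L_k^{(-1/2)}(2s)$ satisfies
\[
	sF'' + \tfrac12 F' = (s-\lambda) F, \qquad F(0) = \gamma_k, \qquad
	\int_0^\infty F(s)^2 \frac{{\rm d}s}{\sqrt{\pi s}} = \frac{\gamma_k}{\sqrt2}.
\]
Let $x = \lambda \Omega_t$, $f(m) = F(\tau m)$, $g = \frac{\kappa}{2} f'$ and $w_n = f(m) + \eps_n g(m)$. By \eqref{eq:28} and \eqref{eq:29},
\[
	r_0 = (1-\kappa^2) \big( \tau^2 m f - mf'' - \tfrac12 f' - \lambda\tau f \big) + O(\tau^3 e^{-\tau m/2}) = O(\tau^3 e^{-\tau m/2}),
\]
and
\begin{align*}
	r_1 &= \kappa \Big( (1-t) m f' + \tfrac16 m f''' - \tfrac{x}{2} f' + \tfrac{1-t}{2} f \Big) + O(\tau^4 e^{-\tau m/2}) \\
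	&= \tau^2 R(\tau m) + O(\tau^4 e^{-\tau m/2}).
\end{align*}
Here $R(s)$ is a fixed polynomial times $e^{-s}$. Since $F'(0) = -2\lambda F(0)$,
\[
	R(0) = \kappa (1-\kappa^2) \big( \lambda^2 + \tfrac14 \big) \gamma_k.
\]
The sequence $\gamma_n = (\pi n)^{-1/2} (1 + O(1/n))$ decreases, and $\sum_n \eps_n \gamma_n = \eps/\sqrt2$. The tails of this series are bounded by $\gamma_n$, so summation by parts gives
\[
	\sum_n \eps_n \gamma_n (FR)(\tau m) = \frac{\eps}{\sqrt2} F(0) R(0) + O(\sqrt\tau).
\]
Thus, in $\ell^2(\NN_0,\gamma)$,
\[
	\langle r_0 + \eps_n r_1, w \rangle = \frac{\eps \gamma_k R(0)}{\sqrt2} \tau^2 + O(\tau^{5/2}), \qquad
	\|w\|^2 = \frac{\gamma_k}{\sqrt{2\tau}} + O(1),
\]
and $\|r_0 + \eps_n r_1\| = O(\tau^2) \|w\|$. The Rayleigh quotient of $w$ is therefore
\[
	\bar x = \lambda \Omega_t + \eps R(0) \tau^{5/2} + O(\tau^3).
\]
We now use the Kato--Temple inequality \cite{Kato}. It says that if a unit vector has Rayleigh quotient $\bar x$ and a residual of norm $r$, and if $(\bar x - d, \bar x + d)$ contains exactly one point of the spectrum, then this point lies within $r^2/d$ of $\bar x$. By Theorem \ref{thm:A} we may take $d = \Omega_t$, and so $x_k(t) = \bar x + O(\tau^3)$. Since $\gamma_k = 4^{-k} \binom{2k}{k}$ and $\tau^2 = (1-t^2)/(1-\kappa^2)$, this is the asserted formula.
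\end{proof}

\subsection{The crossover}
\begin{proof}[Proof of Theorem \ref{thm:E}\,{\rm(ii)}]
Let $\delta = \Delta - \kappa$, so that $\delta = O(\sqrt\omega)$. By \eqref{eq:5} and \eqref{eq:30}, we have $x_* = 0$ and
\[
	\nu = \frac12 + \frac{\kappa\delta}{2(1-\kappa^2)} + O(\delta^2), \qquad
	\frac{c_+}{c_-} = \frac{\eps\delta}{2(1-\kappa^2)} + O(\delta^2).
\]
Note that $\delta \log \omega \to 0$ and $e_{1/4}(z) = \sum_n \gamma_n z^n$. Hence, by \eqref{eq:31}, uniformly for $n = O(1/\omega)$,
\[
	u_n^0 = \sqrt{\gamma_n} \Big( 1 + \frac{c_+}{c_-} \sqrt{2\pi n} + o(1) \Big).
\]
It follows that $u^0$ has no zeros in $(0, c/\omega]$ for some $c>0$. It also follows that $\omega^{1/4} y^0_{\lfloor s/\omega \rfloor}$ tends to a positive multiple of
\[
	s^{1/4} + B s^{3/4}, \qquad B = \eps \zeta \sqrt{\pi/2}.
\]

The expansions \eqref{eq:1} and the diagonalization of $\calR$ are uniform for $\Delta$ near $\kappa$. So are, therefore, \eqref{eq:13}, \eqref{eq:17} and \eqref{eq:22}. We may thus repeat the proof of the case (b) of Theorem \ref{thm:1}, with $h = \omega$, $x = \lambda\Omega_t$ and $\hat Y_0$ a multiple of $s^{1/4} + Bs^{3/4}$. It shows that if
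\[
	Y = Y_{-1/2} + B Y_{1/2}
\]
is unbounded, then $\calN(x,t)$ eventually equals the number of positive zeros of $Y$.

The substitution $Y(s) = s^{1/4} v(\sqrt{2s})$ leads to
\[
	-v''(r) + r^2 v(r) = 2\lambda v(r), \qquad v(0) = 1, \quad v'(0) = B/\sqrt2.
\]
This is the harmonic oscillator on a half-line with a Robin boundary condition. By \eqref{eq:9}, the number $2\lambda$ is one of its eigenvalues exactly when
\[
	\frac{1}{\Gamma(\frac14 - \frac{\lambda}{2})} + \frac{B}{2\sqrt2} \cdot \frac{1}{\Gamma(\frac34 - \frac{\lambda}{2})} = 0,
\]
which is \eqref{eq:6}. For any other $\lambda$ the function $Y$ is unbounded, and by Sturm's theorem it has $\#\{k : \lambda_k < \lambda\}$ positive zeros. Hence $x_k(t)/\Omega_t \to \lambda_k$.
\end{proof}

\end{document}
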